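\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\spc}{Spec}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Galois closures of Calogero--Moser spaces, Hilbert schemes, and the Cohen--Macaulay property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnaf\'e and Rouquier define cells for a complex reflection group $W$ through the coordinate ring $R$ of the Galois closure of the Calogero--Moser covering. They asked whether $R$ is a complete intersection, Gorenstein, Cohen--Macaulay, or flat over its base, as it is in rank one.

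We answer all of these questions in the negative. The ring $R$ is a complete intersection exactly when $W$ is abelian. It is not Cohen--Macaulay for any irreducible $W$ of rank at least three, with the possible exception of $\Sn_4$. To see this we compute the variance that the degrees of a homogeneous basis of $R$ would have, and find that it is negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{} This paper concerns the singularities of a ring $R$ which Bonnaf\'e and Rouquier attach to a complex reflection group, \cite{BR1}. The inertia groups of its prime ideals define the Calogero--Moser cells, which were introduced as a generalisation of Kazhdan--Lusztig cells. The ring is very large and is defined indirectly. We study it through its behaviour in codimension at most two, where the Hilbert scheme of points in the plane describes it completely.

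\subsection{Three rings}\label{three} Let $W\subset GL(V)$ be a finite complex reflection group and let $\mathcal{C}$ be the space of conjugation invariant functions on its reflections.
\begin{enumerate}
\item The base is the polynomial ring $P=\C[\mathcal{C}]\otimes\C[V]^W\otimes\C[V^*]^W$.
\item The centre $Z$ of the generic rational Cherednik algebra at $t=0$ is a normal domain, free of rank $|W|$ over $P$. Its spectrum is the Calogero--Moser space.
\item The ring $R$ is the integral closure of $P$ in a Galois closure of $\operatorname{Frac}Z$ over $\operatorname{Frac}P$.
\end{enumerate}
If $\dim V=1$ then $R$ is a complete intersection and is free over $P$, \cite[Theorem 18.3.8]{BR3}. For general $W$ the following was posed in \cite[Question 6.7.3]{BR2}.
\begin{question}[Bonnaf\'e--Rouquier]
Is $R$ a complete intersection, Gorenstein, Cohen--Macaulay? Is it flat over $P$, or over $Z$?
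\end{question}
To our knowledge no irreducible group of rank greater than one has been decided in the literature.

\subsection{Complete intersections}\label{thmA} The first property can be settled for every group.
\begin{thm}
The ring $R$ is a complete intersection if and only if $W$ is abelian.
\end{thm}

\subsection{The Cohen--Macaulay property}\label{thmB} Each of the five properties implies that $R$ is Cohen--Macaulay, so our second theorem rules out all of them.
\begin{thm}
Suppose that some irreducible factor of $W$ has rank at least three and is not of type $A_3$, or is one of the rank two groups $G_7$, $G_9$, $G_{10}$, $G_{11}$, $G_{15},G_{16},\ldots,G_{21}$. Then $R$ is not Cohen--Macaulay.
\end{thm}
We do not decide the Cohen--Macaulay property in type $A_3$ or for the other groups of rank two.

\subsection{} The obstruction is numerical. Let $\mu$ and $\sigma^2$ be the mean and the variance of the degrees of a homogeneous basis of a graded Gorenstein covering of degree $N$. Under hypotheses in codimensions one and two we show in \ref{var} that, if the Galois closure has a homogeneous basis, then its degrees have variance
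$$\frac{N}{12}\,(7\sigma^2-\mu^2).$$
There is a similar formula for each isotypic component. For the Calogero--Moser covering $\mu$ and $\sigma^2$ are given by Molien's formula, and nearly always $7\sigma^2<\mu^2$.

The hypothesis in codimension one is that the discriminant is squarefree. This is false at the parameter $c=0$, where the Galois closure is a quotient singularity and so is Cohen--Macaulay. Most of our work goes into showing that the branches of the discriminant separate as $c$ moves away from $0$.

\subsection{Earlier work} In characteristic zero the integral closure of a regular local ring in an abelian extension is Cohen--Macaulay, and this can fail for other Galois groups, \cite{Ro}. Our main tool is Haiman's theorem that the isospectral Hilbert scheme of the plane is flat, \cite{Ha}. It is special to the plane; see \cite{Er} for counterexamples to Haiman's conjectures in higher dimension.

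For a smooth projective surface of degree $d$ the variance above is $\frac14(1-\text{signature}/d)$. So our formula is a relative of the discovery of Miyaoka and of Moishezon--Teicher that Galois closures of generic projections can have positive signature, \cite{Mi}, \cite{MT}. Anghel has recently used the signature to obstruct Cohen--Macaulay modules, \cite{An}. Those results do not apply directly here, since our coverings are not generic in codimension two. The degrees in isotypic components of Galois closures of curves are studied in \cite{CVZ}.

\subsection{The case $W=\Sn_n$} Here $\mu=\binom n2$ and $\sigma^2=\binom n2(n+7)/9$, so that $7\sigma^2<\mu^2$ precisely when $n\geq5$. For $n=5$ a homogeneous basis of $R$ would have degrees of variance $-200/3$.

\subsection{Organisation} Section 2 collects the facts we need about the Calogero--Moser covering, and Section 3 those about Hilbert schemes. The variance formula is proved in Section 4 and the statement on the discriminant in Section 5. The two theorems are deduced in Section 6. Two calculations are deferred to appendices.

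\subsection{Notation} We work over $\C$. A finite scheme is \emph{planar} if all its tangent spaces have dimension at most two. We identify gradings with actions of $T=\C^*$.

\section{The Calogero--Moser covering}

\subsection{Reflections} Let $n=\dim V$ and fix a $W$-invariant Hermitian form on $V$. For a reflecting hyperplane $H$ let $W_H$ be its pointwise stabiliser, a cyclic group of order $e_H$. Choose a unit normal vector $v_H$, and let $\alpha_H\in V^*$ have kernel $H$ and satisfy $\alpha_H(v_H)=1$. For a reflection $s\in W_H$ we also write $v_s=v_H$ and $\alpha_s=\alpha_H$. For $y\in V^*$ we put $y_H=\langle v_H,y\rangle$.

\subsection{The centre}\label{centre} The algebra $\mathbf H$ is generated over $\C[\mathcal C]$ by $\C[V]\rtimes W$ and $\C[V^*]\rtimes W$, with the two copies of $W$ identified, subject to
$$[\xi,\phi]=\sum_s c_s\,(1-\det s^{-1})\,\alpha_s(\xi)\phi(v_s)\,s\qquad(\xi\in V,\ \phi\in V^*).$$
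This is the definition of \cite{BR3} up to rescaling the $c_s$. Give $V$ and $V^*$ degree $1$ and the $c_s$ degree $2$. We use the following results of \cite{EG}; see \cite{BR3} for the generic parameter.
\begin{itemize}
\item Multiplication gives an isomorphism $\C[\mathcal C]\otimes\C[V]\otimes\C W\otimes\C[V^*]\to\mathbf H$.
\item The centre $Z$ is a graded normal Gorenstein domain, free of rank $|W|$ over $P$.
\item The specialisation of $Z$ at $c=0$ is $\C[V\times V^*]^W$.
\end{itemize}
The Euler element $\mathrm{eu}=\sum_i\phi_i\xi_i+\sum_sc_ss$ belongs to $Z$, where $(\xi_i)$ and $(\phi_i)$ are dual bases.

\subsection{Products}\label{prod} Each of $P$, $Z$, $R$ is the tensor product of a polynomial ring with the corresponding rings for the irreducible factors of $W$. So $R$ is a complete intersection, or Cohen--Macaulay, exactly when this holds for each factor. From now on \emph{$W$ is irreducible of rank $n\geq2$}.

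\subsection{An involution}\label{inv} Call $W$ \emph{even} if $-1\in W$ and every reflection has order two. In this case $\mathbf H$ has an involution $\tau$ which fixes $\C[\mathcal C]$ and $V^*$, acts by $-1$ on $V$, and sends $w\in W$ to $\det(w)w$. It fixes $P$, and at $c=0$ it acts on $\spc Z$ by $(x,y)\mapsto(x,-y)$.

Let $\Gamma=\{1,\tau\}$ if $W$ is even, and $\Gamma=\{1\}$ otherwise. We put $A=Z^\Gamma$. It is free over $P$ of rank $N=|W|/|\Gamma|$.

\begin{lem}
\begin{enumerate}
\item The fibres of $\spc Z\to\spc P$ are planar outside a closed $T$-stable subset of codimension at least $3$.
\item If $W$ is even, the fixed locus of $\tau$ in $\spc Z$ has codimension at least $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Both bad loci are closed cones, so it is enough to bound their codimension inside $\{c=0\}$. The fibre through $(x,y)$ has local ring
$$\big(\C[V]^{\mathrm{co}\,W_x}\otimes\C[V^*]^{\mathrm{co}\,W_y}\big)^{W_x\cap W_y},$$
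where $W_x$ and $W_y$ are the stabilisers and ``co'' denotes the coinvariant algebra. Outside codimension $3$ we have $\rk W_x+\rk W_y\leq2$. If $W_x\cap W_y$ is trivial the ring then has two generators. Otherwise $W_x=W_y=W_H$ for some $H$ and it has one. This proves (1).

A fixed point of $\tau$ satisfies $wx=x$ and $wy=-y$ for some $w\in W$. For each $w$ these conditions define a subspace of $V\times V^*$ of dimension at most $n$.
\end{proof}

\subsection{Mean and variance}\label{moments} Let $d_1,\ldots,d_n$ be the degrees of $W$ and set
$$r=\sum_i(d_i-1),\qquad q=\sum_i(d_i^2-1)+\sum_H(e_H^2-1).$$
\begin{lem}
The degrees of a homogeneous $P$-basis of $Z$ have mean $\mu=r$ and variance $\sigma^2=q/6$.
\end{lem}
\begin{proof}
By Molien's formula their generating function is
$$\frac1{|W|}\prod_i\Big(\frac{1-t^{d_i}}{1-t}\Big)^2\ \sum_{w\in W}\frac{(1-t)^{2n}}{\det(1-tw)\det(1-tw^{-1})}.$$
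The product describes a distribution of mean $r$ and variance $\frac16\sum(d_i^2-1)$. At $t=e^\hbar$ the sum is
$$1+\hbar^2\sum_s|1-\det s|^{-2}+O(\hbar^3)=1+\frac{\hbar^2}{12}\sum_H(e_H^2-1)+O(\hbar^3).$$
It leaves the mean unchanged and adds $\frac16\sum(e_H^2-1)$ to the variance.
\end{proof}

\section{Hilbert schemes and Galois closures}

\subsection{Haiman's theorem}\label{haiman} Let $X_N\subset\hilb^N\C^2\times(\C^2)^N$ be the isospectral Hilbert scheme, that is, the closure of the set of reduced subschemes together with an ordering of their points. We need the following results.
\begin{enumerate}
\item The variety $\hilb^N\C^2$ is smooth, and the subschemes supported on at most $N-\ell$ points form a closed subset of codimension $\ell$, \cite{Fo}, \cite{Br}.
\item The morphism $X_N\to\hilb^N\C^2$ is finite and flat of degree $N!$, \cite{Ha}.
\item Each local ring of its fibre over a disjoint union is a tensor product of local rings of the fibres over the pieces, \cite[Section 3.3]{Ha}.
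\item The fibre over the ideal $(a^2,b^2)$ is the apolar algebra of $\det(1,a_i,b_i,a_ib_i)_{1\leq i\leq4}$, \cite[Proposition 3.7.3]{Ha}.
\end{enumerate}

\begin{lem}
If $e,e'\geq2$, the fibre of $X_{ee'}$ over $(a^e,b^{e'})$ is not a complete intersection.
\end{lem}
\begin{proof}
Let $e=e'=2$. The four derivatives of the determinant with respect to the $a_i$ are non-zero and sum to zero, so they span an irreducible representation of $\Sn_4$ of dimension $3$. The same is true for the $b_i$, in another bidegree. Thus the fibre has embedding dimension $6$ and length $24$. A complete intersection of embedding dimension $6$ has length at least $2^6$.

In general $(a^e,b^{e'})$ is a limit of the ideals $(a^2(a-t)^{e-2},b^2(b-t)^{e'-2})$, which have $(a^2,b^2)$ as a component. Now use (3), and the fact that the complete intersection property of fibres is open in a finite flat family.
\end{proof}

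\subsection{Planar subschemes}\label{planar} Let $F$ be a vector space of dimension at least two and let $\mathcal H\subset\hilb^NF$ be the open set of planar subschemes. Define $\mathcal X\subset\mathcal H\times F^N$ in the same way as $X_N$.

A planar subscheme is embedded by a general linear projection $F\to\C^2$. For a fixed projection, the subschemes which it embeds are the graphs of maps from subschemes of $\C^2$ to its kernel. They therefore form a vector bundle over $\hilb^N\C^2$, and over this open set $\mathcal X$ is the pullback of $X_N$. Hence \ref{haiman}(1) and (2) hold for $\mathcal H$ and $\mathcal X$. We write $\mathcal P$ for the direct image of $\OO_{\mathcal X}$, a vector bundle on $\mathcal H$.

\subsection{}\label{normal} Let $Y$ be a regular connected noetherian $\C$-scheme. Let $\spc\mathcal A\subset Y\times F$ be finite and flat of degree $N$ over $Y$, with planar fibres, and let $\varphi:Y\to\mathcal H$ be the classifying map. Put $\omega=\mathcal Hom_Y(\mathcal A,\OO_Y)$.

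\begin{lem}
Suppose that the discriminant of $\mathcal A$ is a reduced divisor.
\begin{enumerate}
\item The scheme $\varphi^*\mathcal X$ is the normalisation of $Y$ in the scheme of orderings of the generic fibre.
\item If $\omega$ is an invertible $\mathcal A$-module, there is an exact sequence
$$0\to\omega^{-1}\to\mathcal A\otimes\mathcal A\to(\varphi^*\mathcal P)^{\Sn_{N-2}}\to0.$$
\end{enumerate}
\end{lem}
\begin{proof}
The scheme $\varphi^*\mathcal X$ is finite and flat over $Y$. So it is Cohen--Macaulay and is the closure of its generic fibre, and we need only check normality in codimension one. Let $\OO$ be the strict henselisation of $Y$ at a generic point of the discriminant, with uniformiser $\pi$. As the discriminant has valuation one, $\mathcal A$ becomes $\OO[\sqrt\pi]\times\OO^{N-2}$. The closure of the scheme of orderings is then a disjoint union of $N!/2$ copies of $\spc\OO[\sqrt\pi]$. This proves (1).

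Identify $\mathcal A\otimes\mathcal A$ with $\mathcal Hom_Y(\omega,\mathcal A)$. The annihilator of the ideal of the diagonal is $\mathcal Hom_{\mathcal A}(\omega,\mathcal A)=\omega^{-1}$. Locally this inclusion is $\mathcal A\subset\mathcal End_Y(\mathcal A)$, which is split by evaluation at $1$. The quotient is therefore a flat algebra, and generically it is the algebra of ordered pairs of distinct points. Over $\OO$ it is a product of copies of $\OO$ and $\OO[\sqrt\pi]$. Hence it is normal, and (2) follows from (1).
\end{proof}

\subsection{Chern characters}\label{koszul} For a $T$-equivariant vector bundle $\mathcal E$ on a $T$-variety $Y$, let $\ch\mathcal E\in\prod_iH^{2i}_T(Y,\C)$ be its Chern character. We normalise $H_T^*(\mathrm{pt})=\C[\hbar]$ so that a free module on a generator of degree $a$ has character $e^{a\hbar}$. If $g$ is an equivariant automorphism of $\mathcal E$ of finite order, with eigenbundles $\mathcal E_\zeta$, we put $\ch_g\mathcal E=\sum_\zeta\zeta\ch\mathcal E_\zeta$.

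\begin{lem}
Let $g$ have finite order and act trivially on $Y$, and let $F'$ be a representation of $T\times\langle g\rangle$. Let $\spc\mathcal B\subset Y\times F'$ be a stable closed subscheme, finite and flat over $Y$, on which $g$ has no fixed point. Then $\ch_g\mathcal B=0$.
\end{lem}
\begin{proof}
The linear forms on $F'$ which vanish on the fixed space of $g$ generate the unit ideal of $\mathcal B$. Their Koszul complex is exact, so $\ch_g\mathcal B\cdot\prod_i(1-\zeta_ie^{a_i\hbar})=0$, where the $\zeta_i$ and $a_i$ are their eigenvalues and degrees. Every $\zeta_i$ differs from $1$, so the product is invertible.
\end{proof}

\subsection{}\label{vanish} Removing a closed $T$-stable subset of codimension at least $\ell$ from a smooth $T$-variety induces an injection on $H_T^{2i}$ for $i<\ell$. Now let $T$ act linearly on $F$.
\begin{cor}
If $g\in\Sn_N$ has $N-\ell$ cycles, then $\ch_g\mathcal P$ has zero component in $H_T^{2i}(\mathcal H)$ for all $i<\ell$.
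\end{cor}
\begin{proof}
A point of $\mathcal X$ fixed by $g$ lies over a subscheme with at most $N-\ell$ points. Remove these subschemes from $\mathcal H$ and apply Lemma \ref{koszul}.
\end{proof}

\section{The variance of a Galois closure}

\subsection{Hypotheses}\label{hyp} In this section $P$ is any positively graded polynomial ring and $Z\supset P$ is any graded normal Gorenstein domain which is finite over $P$. Let $\Gamma$ be a group of at most two graded $P$-automorphisms of $Z$, and suppose that $A=Z^\Gamma$ has rank $N\geq4$. We assume:
\begin{enumerate}
\item[(a)] the discriminant of $A$ over $P$ is squarefree;
\item[(b)] over a $T$-stable open set $U\subset\spc P$ whose complement has codimension at least $3$, the fibres of $\spc Z$ are planar and $\Gamma$ acts freely.
\end{enumerate}
Let $\mu$ and $\sigma^2$ be the mean and variance of the degrees of a homogeneous basis of $Z$.

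Let $\tilde R$ be the integral closure of $P$ in the algebra of orderings of the generic fibre of $\spc A$. It is a product of copies of the integral closure of $P$ in the Galois closure of $\operatorname{Frac}A$. Over $U$ the map $\spc Z\to\spc A$ is \'etale, so the fibres of $\spc A$ are planar and Gorenstein there. Homogeneous generators of $A$ give an equivariant map $\varphi:U\to\mathcal H$, and $\tilde R|_U=\varphi^*\mathcal P$ by Lemma \ref{normal}. In particular $\tilde R$ is graded, compatibly with the action of $\Sn_N$.

Since $\C[\hbar]/(\hbar^3)$ injects into $H_T^{\leq4}(U)$, an identity between Chern characters of free $P$-modules which holds on $U$ is an identity of power series modulo $\hbar^3$.

\subsection{}\label{known} Put $D=N\mu$.
\begin{lem}
\begin{enumerate}
\item The degrees of a homogeneous basis of $A$ have mean $\mu$ and variance $\sigma^2$.
\item The sign component of $\tilde R$ is free on a generator of degree $D$.
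\item On $U$ we have $\ch\tilde R^{\Sn_{N-2}}=(\ch A)^2-e^{2\mu\hbar}\ch A$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{koszul}, on $U$ each $\Gamma$-eigenspace of $Z$ has Chern character $\ch Z/|\Gamma|$. This gives (1).

The sign component is reflexive of rank one, so it is free on a generator whose square lies in $P$. It contains the determinant of the conjugates of a basis of $A$. This determinant has degree $D$ and its square is squarefree, so it is a generator.

As $Z$ is Gorenstein, its basis degrees are symmetric about $\mu$ and $\omega_Z^{-1}$ is free over $Z$ on a $\Gamma$-eigenvector of degree $2\mu$. On $U$ we have $\omega_A^{-1}=(\omega_Z^{-1})^\Gamma$, which is an eigenspace of $Z$ shifted by $2\mu$. Now (3) follows from Lemma \ref{normal}(2).
\end{proof}

\subsection{The formula}\label{var} For a non-zero representation $\chi$ of $\Sn_N$, let $\chi_2$, $\chi_3$, $\chi_{22}$ be the values of its character on a transposition, a $3$-cycle and a double transposition, each divided by $\dim\chi$.

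\begin{thm}
Assume \ref{hyp}(a) and (b), and suppose that $\tilde R$ is Cohen--Macaulay. Then the degrees of a homogeneous $P$-basis of $(\tilde R\otimes\chi)^{\Sn_N}$ have variance $\frac N{12}\Delta_\chi$, where
$$\Delta_\chi=7\sigma^2-\mu^2+16(\mu^2-\sigma^2)\chi_3+3\big((N-5)\mu^2+3\sigma^2\big)\chi_{22}-3N\mu^2\chi_2^2.$$
In particular $\Delta_\chi\geq0$ for all $\chi$, and the regular representation gives $7\sigma^2\geq\mu^2$.
\end{thm}
\begin{proof}
The module $\tilde R$ is free over $P$, so each $\ch_g\tilde R$ is a power series in $\hbar$. Pull back Corollary \ref{vanish} to $U$. It shows that this series is $O(\hbar^2)$ for $3$-cycles and double transpositions, and $O(\hbar^3)$ for all $g$ with at most $N-3$ cycles.

Write $\mathbb E_\chi$ for the average over the degrees $a$ of a basis of $(\tilde R\otimes\chi)^{\Sn_N}$. This module has rank $\dim\chi$ and Chern character $\frac1{N!}\sum_g\chi(g)\ch_g\tilde R$. Therefore
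$$\mathbb E_\chi\,e^{(a-D/2)\hbar}\equiv\Theta_1+\chi_2\Theta_2+\tfrac12(B\chi_3+C\chi_{22})\hbar^2\pmod{\hbar^3},$$
where the series $\Theta_1,\Theta_2$ and the constants $B,C$ do not depend on $\chi$. For the trivial and sign representations the left side is $e^{\mp D\hbar/2}$. Hence $\Theta_2\equiv-D\hbar/2$ and $\Theta_1\equiv1+\frac12(D^2/4-B-C)\hbar^2$. Comparing coefficients,
\begin{equation}\label{two}
\mathbb E_\chi\,a=\tfrac D2(1-\chi_2),\qquad\mathbb E_\chi\,a(D-a)=B(1-\chi_3)+C(1-\chi_{22}).
\end{equation}

For the permutation representation on $N$ points the module is $A$, and \eqref{two} gives
$$3B+4C=N\big((N-1)\mu^2-\sigma^2\big).$$
For the permutation representation on ordered pairs of distinct points, Lemma \ref{known}(3) gives
$$\sum a=(2N^2-3N)\mu,\qquad\sum a^2=N^2(4\mu^2+2\sigma^2)-N(9\mu^2+\sigma^2).$$
A $3$-cycle moves $6N-12$ pairs and a double transposition moves $8N-20$. So \eqref{two} gives
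$$(6N-12)B+(8N-20)C=N\big((2N^2-7N+9)\mu^2-(2N-1)\sigma^2\big).$$
The solution is $B=\frac{4N}3(\mu^2-\sigma^2)$ and $C=\frac N4((N-5)\mu^2+3\sigma^2)$. By \eqref{two} the variance is
$$\tfrac14D^2(1-\chi_2^2)-B(1-\chi_3)-C(1-\chi_{22})=\tfrac N{12}\Delta_\chi.\qedhere$$
\end{proof}

As a check, the algebra $\C[a,b]/(a^2,b^2)$ has $N=4$, $\mu=1$ and $\sigma^2=1/2$. The formula predicts total variance $5/6$. This agrees with the Hilbert function $(1,6,10,6,1)$ of the fibre in \ref{haiman}(4).

\section{The discriminant}

\subsection{}\label{disc} We return to the rings of Section 2.
\begin{thm}
For every irreducible $W$ of rank at least two, the discriminant of $A$ over $P$ is squarefree.
\end{thm}
The proof ends in \ref{discproof}.

\subsection{Gaudin operators}\label{gaudin} After inverting the $\alpha_H$, the elements
$$\Pi_\xi=\xi+\sum_sc_s\frac{\alpha_s(\xi)}{\alpha_s}\,s\qquad(\xi\in V)$$
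commute with one another and with $\C[V]$. This is the Dunkl isomorphism at $t=0$, \cite[Section 4]{EG}. As in \cite{BR3} we let them act on
$$M=M(c,x,y)=\C_x\otimes_{\C[V]}\mathbf H_c\otimes_{\C[V^*]}\C_y\qquad(x\in V,\ y\in V^*).$$
This is a $Z$-module with basis $\{[w]:w\in W\}$, and for regular $x$ we have
\begin{equation}\label{Pi}
\Pi_\xi[w]=\langle\xi,wy\rangle[w]+\sum_sc_s\frac{\alpha_s(\xi)}{\alpha_s(x)}[sw].
\end{equation}
For all $x$ we have $\mathrm{eu}\,[w]=\langle x,wy\rangle[w]+\sum_sc_s[sw]$. At $c=0$ the algebra $Z$ acts on $[w]$ by evaluation at $(x,wy)$. Left translation by $g\in W$ is a $Z$-isomorphism $M(c,x,y)\to M(c,gx,y)$ which carries $\Pi_\xi$ to $\Pi_{g\xi}$.

\subsection{Eigenvalues}\label{eig} For a reflecting hyperplane $H$, with $e=e_H$, put
$$f_H(z)=\prod_{j=0}^{e-1}\Big(z-\sum_{1\neq s\in W_H}c_s\det(s)^j\Big)=z^e-e\,a_Hz^{e-2}-e\,b_Hz^{e-3}-\cdots,$$
where $b_H=0$ if $e=2$. The coefficients $a_H$ and $b_H$ are quadratic and cubic in $c$. As $c$ varies, $f_H$ runs through all monic polynomials of degree $e$ whose roots sum to zero.

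Let $x$ and $y$ be regular. For small $c$ the $\Pi_\xi$ have a common eigenvector near $[1]$. Call its eigenvalue $\rho(\xi)$.
\begin{lem}
We have
$$\rho(\xi)=\langle\xi,y\rangle+\sum_H\alpha_H(\xi)\Big(\frac{a_H}{\alpha_H(x)^2y_H}+\frac{b_H}{\alpha_H(x)^3y_H^2}\Big)+O(c^4).$$
\end{lem}
\begin{proof}
By linearity we may take $\xi$ general, so that the diagonal entries in \eqref{Pi} are distinct. The perturbation series has no linear term. Its terms of order $k=2,3$ are sums over the sequences of reflections with $s_k\cdots s_1=1$. A product of two reflections with different hyperplanes has fixed space of codimension two, so each such sequence lies in a single $W_H$. The contribution of $H$ may therefore be computed in the cyclic group $W_H$.

There, put $t=\alpha_H(x)$. In the basis of characters of $W_H$, the operator $t\Pi_{v_H}$ is a diagonal matrix with characteristic polynomial $f_H$, plus $ty_H$ times a cyclic permutation matrix. Its characteristic polynomial is $f_H(z)-(ty_H)^e$. The root near $ty_H$ is
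\begin{equation}\label{z0}
z^0=ty_H+\frac{a_H}{ty_H}+\frac{b_H}{(ty_H)^2}+O(c^4).
\end{equation}
This gives the stated term.
\end{proof}

\subsection{Near a hyperplane}\label{local} Fix $H$ and let $e=e_H$. Write $x=x_0+tv_H$ with $x_0\in H$, and put $u=t^e$. Call $(x_0,y)$ \emph{general} if $y$ is regular and $\langle x_0,wy\rangle$ takes different values on different cosets $W_Hw$. Then $x_0$ has stabiliser $W_H$.

Near a general point with $c=0$ and $u=0$, the functions $(c,x_0,u,y)$ are coordinates on $\spc P$. Let $\OO$ be the ring of holomorphic germs there. We have
$$Z\otimes_P\OO=\prod_{W_Hw}Z(x_0,wy),$$
where $Z(x_0,wy)$ is the analytic local ring of $\spc Z$ at the point $c=0$, $(x_0,wy)$. Each factor is normal and free of rank $e$, with closed fibre $\C[t]/(t^e)$.

Let $M_1\subset M$ be the summand belonging to $Z(x_0,y)$. At $c=0$ it is spanned by $W_H$. The operator $t\Pi_{v_H}$ is holomorphic at $t=0$ and commutes with $Z$. Let $\Phi(z)$ be its characteristic polynomial on $M_1$. Finally put
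$$\eta=\sum_{K\neq H}\alpha_K(v_H)\Big(\frac{a_K}{\alpha_K(x)^2y_K}+\frac{b_K}{\alpha_K(x)^3y_K^2}\Big),$$
which is holomorphic at $t=0$.

\begin{lem}
\begin{enumerate}
\item $\Phi(z)=f_H(z)-u\,y_H^e\,(1+\psi(z))$, where $\psi\in\OO[z]$ has degree less than $e$.
\item $Z(x_0,y)\cong\OO[z]/(\Phi)$.
\item $\psi=O(c^2)$, and on putting $u=t^e$ we have $\psi(ty_H)=e\,\eta/y_H+O(c^4)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Left translation by $W_H$ shows that $\Phi$ depends on $t$ only through $u$. At $t=0$ the operator $t\Pi_{v_H}$ is left multiplication by $\sum_{1\neq s\in W_H}c_ss$. There $M_1$ is a representation of $W_H$, and it is the regular one because this is so at $c=0$. Hence $\Phi=f_H$ at $u=0$. At $c=0$ we have $\Phi=z^e-uy_H^e$, so $\psi$ vanishes there.

(2) At $c=0$ and $t\neq0$ the Euler element has simple spectrum on $M_1$, so it does generically. Thus $t\Pi_{v_H}$ acts as a polynomial of degree less than $e$ in $\mathrm{eu}$, with meromorphic coefficients. These coefficients are unique, hence $W_H$-invariant. We obtain a root $z$ of $\Phi$ in the fraction field of $Z(x_0,y)$, and $z\in Z(x_0,y)$ by normality. On $c=0$ it equals $ty_H$, so it generates the closed fibre. Nakayama's lemma and a comparison of ranks give (2).

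(3) Fix a small $t\neq0$. By Lemma \ref{eig} and \eqref{z0}, $\Phi$ has the root $z=t\rho(v_H)=z^0+t\eta+O(c^4)$. We have $f_H(z^0)=(ty_H)^e$ and $f_H'(z^0)=e(ty_H)^{e-1}+O(c^2)$. So $\Phi(z)=0$ reads
$$\psi(z)=e\,\eta/y_H+O(c^4).$$
Since $z=ty_H+O(c^2)$, it follows that $\psi(ty_H)=O(c^2)$. The monomials $z^iu^j$ with $i<e$ become distinct powers of $t$, so $\psi=O(c^2)$. Consequently $\psi(z)=\psi(ty_H)+O(c^4)$.
\end{proof}

\subsection{Branch points}\label{branch} Choose $c$ with the following properties, which hold on a dense set.
\begin{itemize}
\item Every $a_K$ is non-zero, and $b_K\neq0$ whenever $e_K\geq3$.
\item The polynomial $f_H$ has $e-1$ critical points $z_j$, and the numbers $|f_H(z_j)|$ are distinct and non-zero.
\item If $e\geq3$ then every $z_j$ is non-zero.
\end{itemize}
We now work at the parameter $\ep c$, with $\ep$ small.

\begin{prop}
The discriminant of $Z(x_0,y)$ is a unit times a Weierstrass polynomial in $u$ of degree $e-1$. At $\ep c$ its roots are holomorphic in $(\ep,x_0,y)$ and have the form
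$$u_j(x_0,y)=\frac{\ep^ef_H(z_j)}{y_H^e}\Big(1-e\ep^2\sum_{K\neq H}\frac{A_K(y)}{\alpha_K(x_0)^2}-e\ep^3\sum_{K\neq H}\frac{B_{K,j}(y)}{\alpha_K(x_0)^3}+O(\ep^4)\Big),$$
where
$$A_K(y)=\frac{\alpha_K(v_H)a_K}{y_Hy_K},\qquad B_{K,j}(y)=\frac{\alpha_K(v_H)b_K}{y_Hy_K^2}-\frac{2z_j\alpha_K(v_H)^2a_K}{y_H^2y_K}.$$
\end{prop}
\begin{proof}
At $c=0$ the discriminant of $\Phi$ is a unit times $u^{e-1}$, which gives the first claim.

By Lemma \ref{local}(3), the coefficients of $1$ and $z$ in $\psi|_{u=0}$ are $e\eta/y_H$ and $e\,\partial_t\eta/y_H^2$ at $t=0$, modulo $c^4$. Substitute $z=\ep\zeta$ and $u=\ep^e\upsilon$. Every other monomial in $z$ and $u$ is then $O(\ep^2)$ and has coefficient $O(\ep^2)$. For bounded $\zeta$ we can thus solve $\Phi=0$ for $\upsilon$. The result is $\ep^{-e}$ times the displayed expression, with $\zeta$ in place of $z_j$ throughout.

This function of $\zeta$ has a non-degenerate critical point at $z_j+O(\ep^3)$, where $\Phi$ has a double root. Evaluating there gives $u_j$. We have found $e-1$ distinct roots of the discriminant, so there are no others.
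\end{proof}

\subsection{}\label{group} Say that $K$ is \emph{adjacent} to $H$ if $K\neq H$ and $\alpha_K(v_H)\neq0$. Let $\bar v_K\neq0$ be the orthogonal projection of $v_K$ to $H$.

\begin{lem}
Let $1\neq g\in W$ fix $v_H$. Suppose that $g\bar v_K=\pm\bar v_K$ for every adjacent $K$, with the positive sign whenever $e_H\geq3$ or $e_K\geq3$. Then one of the following holds.
\begin{enumerate}
\item The group $W$ is even and $-g\in W_H$.
\item In suitable coordinates $W=G(m,m/2,n)$ with $n\geq3$, $H=\{x_1=0\}$, and $g$ is diagonal with first three entries $1,1,-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the span of $v_H$ and the $v_K$ with $K$ adjacent. A reflection either has its normal vector in this span, or fixes $v_H$ and permutes the adjacent hyperplanes. So the span is $W$-stable, and the $\bar v_K$ span $H$. Hence some sign is negative and $e_H=2$. Also, the normals of any orbit of hyperplanes span $V$, so every orbit contains $H$ or an adjacent hyperplane.

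If all signs are negative then every reflection has order two, and $-g$ is the reflection in $H$. This is (1).

Otherwise let $K$ and $K'$ be adjacent hyperplanes of opposite signs. Then $\bar v_K\perp\bar v_{K'}$, so $\alpha_K(v_{K'})=\alpha_K(v_H)\alpha_H(v_{K'})\neq0$. For $1\neq s\in W_K$ the vector $sv_{K'}=v_{K'}+(\det s-1)\alpha_K(v_{K'})v_K$ is normal to a reflecting hyperplane. Its projection to $H$ has non-zero components in both eigenspaces of $g$. So it must be orthogonal to $v_H$, which means that
$$1+(\det s-1)|\alpha_H(v_K)|^2=0.$$
Therefore $|\alpha_H(v_K)|^2=1/2$ for every adjacent $K$. On the other hand $|\alpha_K(v_{K'})|^2=1/4$, so no adjacent $K$ is conjugate to $H$. The conjugates of $H$ are thus the coordinate hyperplanes of an orthonormal basis. By the description of imprimitive groups, \cite[Chapter 2]{LT}, we may rescale this basis so that $W=G(m,p,n)$, and $m/p=e_H=2$. Each $\bar v_K$ is a multiple of a basis vector, so (2) holds after renumbering.
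\end{proof}

\subsection{Proof of Theorem \ref{disc}}\label{discproof} Suppose that the discriminant has a repeated irreducible factor. This factor is homogeneous of positive degree, so its restriction to $c=0$ is a non-constant divisor of the discriminant there. It therefore vanishes on the image of some $H\times V^*$, or of some $V\times\{y_H=0\}$. Exchanging $V$ and $V^*$ in \ref{centre} only rescales the $c_s$, so we may assume the former.

The discriminant is then non-reduced at a general point $(x_0,y)$. Put $W_H'=\pm W_H$ if $W$ is even and $W_H'=W_H$ otherwise. In the even case $\tau$ exchanges the distinct factors $Z(x_0,wy)$ and $Z(x_0,-wy)$. So in both cases
$$A\otimes_P\OO\cong\prod_{W_H'w}Z(x_0,wy).$$
The product of the Weierstrass polynomials of these factors has a repeated root everywhere. Hence
$$u_j(x_0,wy)=u_{j'}(x_0,w'y)$$
identically in $(\ep,x_0,y)$, for some $(j,W_H'w)\neq(j',W_H'w')$. If $e=2$ the roots are holomorphic in $c$ as well, and we choose the pair so that equality holds for all small $c$.

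Put $g=w'w^{-1}$. The leading terms in Proposition \ref{branch} show that $g^{-1}v_H=\theta v_H$ with $\theta^e=f_H(z_{j'})/f_H(z_j)$. As $|\theta|=1$ we get $j=j'$ and $\theta^e=1$. Changing $w'$ within its coset, we may assume that $gv_H=v_H$. We have $g\notin W_H'$.

The pairs $(x_0,gy)$ and $(g^{-1}x_0,y)$ define the same point of $\spc Z$, and $g$ preserves $u$. So the coefficients of $u_j$ in Proposition \ref{branch}, which are rational functions, are invariant under $x_0\mapsto g^{-1}x_0$.

Let $K$ be adjacent to $H$ and compare poles along $y_K=0$. Only the terms indexed by $K$ contribute. The function $A_K$ has a pole there, so $\alpha_K(g^{-1}x_0)=\pm\alpha_K(x_0)$. If $e_K\geq3$ or $e\geq3$ then $B_{K,j}$ has a pole too, and the sign is positive. Thus Lemma \ref{group} applies. Its first case contradicts $g\notin W_H'$. Its second case is excluded by a term of order four, computed in Appendix \ref{appA}. \qed

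\section{The singularities of $R$}

\subsection{Proof of Theorem \ref{thmA}} A reflection group is abelian exactly when all its irreducible factors have rank one. By \ref{prod} and \cite[Theorem 18.3.8]{BR3}, it remains to show that $R$ is not a complete intersection when $W$ is irreducible of rank at least two. Suppose that it is.

Choose adjacent hyperplanes $H$ and $K$, and points $x\in V$, $y\in V^*$ with stabilisers $W_H$ and $W_K$. Let $\hat P$ be the completion of $P$ at $(0,x,y)$ and write $Z\otimes_P\hat P=\prod_iZ_i$, where $Z_1$ belongs to the point $(x,y)$. The closed fibre of $Z_1$ is $\C[a,b]/(a^{e_H},b^{e_K})$.

If $W$ is even then $\tau$ moves this point. Otherwise some $w\in W_H$ would satisfy $wy=-y$, making $y$ a non-zero multiple of $\alpha_H$. This is impossible because $y_K=0$ and $K$ is adjacent to $H$. So $Z_1$ is isomorphic to a factor of $A\otimes_P\hat P$. By Theorem \ref{disc} and Lemma \ref{inv}(2), its discriminant is reduced and is coprime to that of every $Z_i$ outside its $\Gamma$-orbit.

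Let $\hat R$ be the completion of $R$ at a point over $(0,x,y)$. Its fraction field is the compositum of the Galois closures of the $\operatorname{Frac}Z_i$. Let $R_1\subset\hat R$ be the integral closure of $\hat P$ in the Galois closure for $Z_1$. Let $R_2$ be its integral closure in the compositum for the $Z_i$ outside the orbit of $Z_1$.

Both rings are invariants of $\hat R$ under finite groups. So they are Cohen--Macaulay, and hence free over $\hat P$. At each prime of height one, one of them is \'etale. By Serre's criterion the local ring $R_1\otimes_{\hat P}R_2$ is normal, so it equals $\hat R$. The closed fibre of $\hat R$ is a complete intersection, and therefore so is that of $R_1$.

By Lemma \ref{normal}(1) the pullback of $X_{e_He_K}$ to $\spc\hat P$ defined by $Z_1$ is normal. It has one closed point, so it is $\spc R_1$. This contradicts Lemma \ref{haiman}. \qed

\subsection{Proof of Theorem \ref{thmB}} By \ref{prod} we may assume that $W$ is one of the irreducible groups in the statement. Those of rank two contain reflections of order at least three, so they are not even. Hypotheses \ref{hyp}(a) and (b) therefore hold, by Theorem \ref{disc} and Lemma \ref{inv}.

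Suppose that $R$ is Cohen--Macaulay. Each factor of $\tilde R$ is a ring of invariants of $R$ under a finite group, so $\tilde R$ is Cohen--Macaulay. Theorem \ref{var} and Lemma \ref{moments} give $7q\geq6r^2$. By Appendix \ref{appB} this leaves only $B_3$ and $G(3,3,3)$.

For these two groups we take the irreducible representation $\chi$ of $\Sn_N$ labelled by a self-conjugate partition $\lambda$, so that $\chi_2=0$. Let $\kappa$ be the sum of the squares of the contents of $\lambda$. The class sums $K_2,K_3,K_{22}$ and the Jucys--Murphy elements $J_i$ satisfy
$$\sum_iJ_i^2=\binom N2+K_3,\qquad K_2^2=\binom N2+3K_3+2K_{22}.$$
The left sides act on $\chi$ by $\kappa$ and $0$. It follows that
$$\chi_3=\frac{3\big(\kappa-\binom N2\big)}{N(N-1)(N-2)},\qquad\chi_{22}=\frac{4\big(N(N-1)-3\kappa\big)}{N(N-1)(N-2)(N-3)}.$$
The group $B_3$ is even and $G(3,3,3)$ is not. We obtain the following values.
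$$\begin{array}{c|ccccccc}
W&N&\mu&\sigma^2&\lambda&\kappa&\chi_3&\chi_{22}\\\hline
B_3&24&9&40/3&(5^4,4)&100&-1/23&1/253\\
G(3,3,3)&54&9&13&(8^3,7^3,6,3)&612&-7/424&19/35139
\end{array}$$
The corresponding values of $\Delta_\chi$ are
$$\frac{37}3-\frac{3248}{69}+\frac{4737}{253}<-16\qquad\text{and}\qquad10-\frac{952}{53}+\frac{228456}{35139}<-1.$$
Both contradict Theorem \ref{var}. \qed

\subsection{The remaining groups} For $\Sn_4$ we have $r=6$ and $q=44$, so the total variance predicted by Theorem \ref{var} is positive. The same is true for the dihedral groups $I_2(m)$ with $m$ odd. For even groups of rank two, the fixed points of $\tau$ prevent us from applying the theorem.
\begin{question}
Is $R$ Cohen--Macaulay for $\Sn_3$, for $\Sn_4$, or for any other non-abelian group?
\end{question}

\appendix
\section{Calculation for the proof of Theorem \ref{disc}}\label{appA}

\subsection{} We are in case (2) of Lemma \ref{group}, so $e=2$ and $x_0=(0,x_2,\ldots,x_n)$. Let $c_0$ be the parameter of the diagonal reflections and $c_1$ that of the others. The branch point $u(c,x_0,y)$ is assumed to satisfy $u(c,x_0,gy)=u(c,x_0,y)$ for all small $c$.

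Write $\Phi=z^2-c_0^2-u(h_0+h_1z)$. Its discriminant vanishes where $u(h_0+uh_1^2/4)=-c_0^2$. So $-c_0^2/u(c,x_0,y)$ tends to $h_0|_{u=c_0=0}$ as $c_0\to0$.

Now set $c_0=0$. Then $\Pi=\Pi_{v_H}$ is holomorphic at $t=0$, and its characteristic polynomial on $M_1$ there is $z^2-h_0$. Let $\rho(x_0,y)$ be the eigenvalue near $y_1$. The assumption gives $\rho(x_0,gy)=\rho(x_0,y)$. As in \ref{discproof}, the coefficients of $\rho$ as a series in $c_1$ are then invariant under $x_0\mapsto g^{-1}x_0$. We show that this fails for $c_1^4$.

\subsection{} For $\zeta^m=1$ let $s_{ij}^\zeta$ be the reflection in $x_i=\zeta x_j$. It replaces $(y_i,y_j)$ by $(\zeta^{-1}y_j,\zeta y_i)$. Since $c_0=0$, both $\mathrm{eu}$ and $\Pi$ preserve the span of $W'=G(m,m,n)$. On this span $\langle x_0,y\rangle$ is a simple eigenvalue of $\mathrm{eu}$ at $c_1=0$. The perturbed eigenvector $\sum\phi_w[w]$ with $\phi_1=1$ satisfies
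$$\phi_{s_{ij}^\zeta}=\frac{c_1}{(x_i-\zeta x_j)(y_i-\zeta^{-1}y_j)}+O(c_1^2),$$
and $\phi_w=O(c_1^2)$ for all other $w\neq1$. It is an eigenvector of $\Pi$ with eigenvalue $\rho$, so
\begin{equation}\label{rec}
\big(\rho-(wy)_1\big)\phi_w=-c_1\sum_{j\geq2}\sum_\zeta\frac{\phi_{s_{1j}^\zeta w}}{\zeta x_j}.
\end{equation}

Let $W_1$ be the stabiliser of $v_H$ in $W'$. Start from \eqref{rec} with $w=1$ and repeatedly use \eqref{rec} to eliminate the $\phi_w$ with $w\notin W_1$. This writes $\rho-y_1$ as a sum over paths with steps $s_{1j}^\zeta$, which start at $1$ and stop on their first return to $W_1$. A step has weight $-c_1/(\zeta x_j)$, an interior vertex $w$ has weight $(\rho-(wy)_1)^{-1}$, and the endpoint $w$ has weight $\phi_w$.

There are no paths of length one, and those of length two end at $1$. Those of length three have steps $s_{1j}^\zeta,s_{1k}^{\zeta'},s_{1j}^\zeta$ with $j\neq k$, and end at $s_{jk}^{\zeta'/\zeta}$. A path of length four contributes to $c_1^4$ only if it ends at $1$. The paths ending at $1$ produce only the denominators $x_j$ and $y_1-(wy)_1$ in this coefficient. So, up to terms with no pole along $y_2=y_3$, the coefficient of $c_1^4$ is
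$$-\sum_{\substack{j,k\geq2\\j\neq k}}\ \sum_{\zeta,\zeta'}\frac1{(\zeta x_j)^2\,\zeta'x_k\,(y_1-y_j/\zeta)(y_1-y_k/\zeta')(\zeta x_j-\zeta'x_k)(y_j/\zeta-y_k/\zeta')}.$$
Multiply by $y_2-y_3$ and set $y_3=y_2$. Only the terms with $\{j,k\}=\{2,3\}$ and $\zeta=\zeta'$ survive, and we get
$$-\frac{x_2+x_3}{x_2^2x_3^2(x_2-x_3)}\sum_\zeta\frac1{\zeta(\zeta y_1-y_2)^2}.$$
The sum is non-zero because its terms have different poles. The first factor is not invariant under $(x_2,x_3)\mapsto(x_2,-x_3)$. This is the required contradiction.

\section{Calculation for the proof of Theorem \ref{thmB}}\label{appB}
We check that $6r^2>7q$ for every irreducible group in Theorem \ref{thmB} other than $B_3$ and $G(3,3,3)$. The degrees and the numbers of reflections are listed in \cite{LT}.

\subsection{The infinite series} For $G(m,p,n)$ with $n\geq3$ put $b=\binom n2$ and $k=m/p-1$. The degrees are $m,2m,\ldots,(n-1)m$ and $n(k+1)$. There are $mb$ hyperplanes with $e_H=2$ and, if $k>0$, a further $n$ with $e_H=k+1$. The case $m=1$ is $\Sn_n$, where the extra degree $1$ contributes nothing. Thus
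$$r=mb+nk,\qquad q=\tfrac13(2n-1)m^2b+3mb+2b+n(n+1)k(k+2),$$
and
$$6r^2-7q=b\Big[\frac{9n^2-23n+7}3\,m^2-21m-14\Big]+nk\Big[12mb-(n+7)k-14(n+1)\Big].$$
If $1\leq k\leq m-1$, the second bracket is at least $12n^2-27n-21>0$. The first bracket is positive for $n\geq5$, for $n=4$ and $m\geq2$, and for $n=3$ and $m\geq4$. The groups of rank at least three left over are $A_3$, $B_3$, $G(3,3,3)$ and $G(3,1,3)$. For the last of these $6r^2-7q=132$.

\subsection{The exceptional groups} The inequality holds in each column below.
$$\begin{array}{c|ccccccccccc}
&G_7&G_9&G_{10}&G_{11}&G_{15}&G_{16}&G_{17}&G_{18}&G_{19}&G_{20}&G_{21}\\\hline
r&22&30&34&46&34&48&78&88&118&40&70\\
q&368&764&872&1340&836&1586&4376&4946&7736&1202&3992
\end{array}$$
$$\begin{array}{c|cccccccc}
&G_{23}&G_{24}&G_{25}&G_{26}&G_{27}&G_{28}&G_{29}&G_{30}\\\hline
r&15&21&24&33&45&24&40&60\\
q&182&308&354&624&1212&316&740&1624
\end{array}$$
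$$\begin{array}{c|ccccccc}
&G_{31}&G_{32}&G_{33}&G_{34}&G_{35}&G_{36}&G_{37}\\\hline
r&60&80&45&126&36&63&120\\
q&1360&2260&750&4116&456&1050&2960
\end{array}$$

\end{document}
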